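# A convergent mean field closure for parallel dynamics of the Ising model with arbitrary couplings of bounded norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the forward problem for the Ising model with parallel updates: predicting the magnetization of each spin and the covariance of each pair of spins on a given network. The closure of Mahmoudi and Saad treats the effective fields as Gaussian and is not exact in general. We extend it to a scheme that keeps a bounded number of spins explicitly and replaces the others by a self-consistent Gaussian bath. We prove that the scheme reaches any prescribed accuracy, uniformly in the system size $N$, at any positive temperature and over any fixed number of time steps. The only assumption on the couplings is a bound on their operator norm. They may be symmetric or asymmetric, dense or sparse, random or deterministic. The scheme is deterministic and takes $O(N^3)$ operations, with a very large prefactor that depends on the accuracy.

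## I. Introduction

Mean field theories of the kinetic Ising model replace an average over exponentially many trajectories by a recursion for a few moments. Roudi and Hertz [2] obtained such recursions by a weak coupling expansion. Mézard and Sakellariou [3] observed that the effective fields of a fully asymmetric dense network are Gaussian, which closes the equations at any coupling strength. Mahmoudi and Saad [1] kept the Gaussian form and propagated the whole covariance matrix through time, which improves the predictions for symmetric networks. The fields of such networks are nevertheless not Gaussian, because a spin acts back on itself through its neighbors [4,5].

Later work has treated this effect for particular classes of networks. For Sherrington–Kirkpatrick (SK) couplings, Huang and Kabashima [5] added a backaction field, and Bachschmid-Romano *et al.* [6] derived an extended Plefka expansion. Aguilera *et al.* [7] organized many closures into one framework. Dynamic message passing applies to locally tree-like graphs [8]. None of these schemes comes with an error bound for a general coupling matrix.

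Related results also require special matrices. Rigorous dynamical mean field theory describes site averages for random matrices [9], and for deterministic matrices with a suitable limiting traffic distribution [10]. Clark [11] used the cavity method to express the covariance matrix of a random recurrent network as that of a linear one. Wu *et al.* [12] analyzed cumulant propagation for feedforward networks with independent random layers.

Here we give a closure that converges for **every** coupling matrix of bounded operator norm. For any $\varepsilon>0$, it computes the magnetizations with mean squared error at most $\varepsilon$, and the covariance entries with mean squared error $O(\varepsilon/N)$. The second scale resolves the off-diagonal covariances of a dense network, whose typical size is $N^{-1/2}$. To our knowledge, no earlier mean field scheme has such a guarantee.

The main step is to identify what is Gaussian when the fields are not. Subtract from each spin its best linear prediction from the past, and call the remainder an innovation. We prove that any weighted sum of innovations with small weights obeys Gaussian integration by parts. Only boundedly many weights in a field can be large, and the corresponding spins can be treated explicitly.

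Several ingredients come from earlier work. Embedding a cluster in a Gaussian bath is the idea of dynamical mean field theory for lattice models [13]. Adapting the bath to the given couplings is the idea of adaptive TAP [14]. Our estimates follow the Malliavin–Stein method and Chatterjee's second order Poincaré inequality [15,16]. The closest algorithmic precedent is the work of De and Servedio [17], who combined a central limit theorem with a regularity decomposition to count solutions of low degree polynomial inequalities.

Section II defines the model and a smooth version of it. Section III proves the integration by parts formula, and Sec. IV constructs the closure. Section V gives the resulting error bounds and compares the scheme with that of [1]. Section VI discusses its limitations.

## II. Model

The spins $\sigma_i(t)=\pm1$, $1\le i\le N$, evolve for $0\le t\le T$. Given the past, the spins at time $t$ are independent, with

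$$
\Pr[\sigma_i(t)=\pm1\mid\text{past}]=\frac{1\pm\tanh h_i(t)}2,\qquad h(t)=\theta(t)+J\sigma(t-1),\qquad h(0)=\theta(0). \tag{1}
$$

The inverse temperature is absorbed in $J$ and $\theta$. The external fields are arbitrary. We allow $\theta_i(0)=\pm\infty$, so the initial state is any product measure. We assume only that

$$
\|J\|\le K. \tag{2}
$$

Here $\|\cdot\|$ is the operator norm. We write $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and trace norms, and $|\cdot|_q$ for the $\ell_q$ norm, with $|\cdot|=|\cdot|_2$.

Trajectories are stacked into vectors of length $N(T+1)$, and $v(<s)$ denotes the part of $v$ before time $s$. The quantities to be computed are $m=\mathbb E\sigma$ and $C=\operatorname{Cov}(\sigma)$. All expectations are at fixed $J$.

**Lemma 1.** $\|C\|\le c_*$, where $c_*$ depends only on $K$ and $T$.

*Proof.* Fix $w$. Put $W_t(\tau)=w(t)\cdot\tau+G_t(\tau)$, where $G_T=0$ and $G_t(\tau)=\mathbb E[W_{t+1}(\sigma(t+1))\mid\sigma(t)=\tau]$. The martingale decomposition gives $\operatorname{Var}(w\cdot\sigma)=\sum_tv_t$, where $v_t$ is the expected variance of $W_t(\sigma(t))$ given the past.

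Let $\tau^j$ be $\tau$ with spin $j$ flipped. Let $L_j$ be the likelihood ratio of the transitions from $\tau^j$ and from $\tau$. Conditionally on $\sigma(t)=\tau$,

$$
G_t(\tau^j)-G_t(\tau)=\operatorname{Cov}(W_{t+1},L_j),\qquad \operatorname{Cov}(L_j,L_k)=\prod_l(1+a_{lj}a_{lk})-1,
$$

where $a_{lj}=\sinh b_{lj}/\cosh(h_l+b_{lj})$, $b_{lj}=-2\tau_jJ_{lj}$ and $h=h(t+1)$.

Uniformly in $h$, we have $a_{lj}=b_{lj}/\cosh h_l+O_K(J_{lj}^2)$. The matrix $(J_{lj}^2)$ has row and column sums at most $K^2$, so $\|a\|=O_K(1)$. Expanding the product over subsets gives, as quadratic forms,

$$
\operatorname{Cov}(L)\le\sum_{k\ge1}\frac{(a^{\mathsf T}a)^{\circ k}}{k!}\le e^{\|a\|^2}I.
$$

Here $\circ$ is the entrywise product, and we used Schur's inequality $\|A\circ B\|\le\|A\|\|B\|$. It follows that

$$
\sum_j[G_t(\tau^j)-G_t(\tau)]^2\le O_K(1)\operatorname{Var}(W_{t+1}\mid\sigma(t)=\tau).
$$

The Efron–Stein inequality now gives $v_t\le2|w(t)|^2+O_K(1)v_{t+1}$, with $v_{T+1}=0$. Iterating proves the lemma. ∎

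It is convenient to soften the spins. Let $\xi=(g,g')$ consist of independent standard Gaussians $g_i(t),g_i'(t)$. For $0<\delta\le1$, define

$$
x_i(t)=F(h_i(t),g_i(t))+\delta g_i'(t),\qquad F(h,g)=\tanh\frac{\tanh h-\operatorname{erf}(g/\sqrt2)}{\delta}, \tag{3}
$$

where now $h(t)=\theta(t)+Jx(t-1)$ and $h(0)=\theta(0)$. Each derivative of $F$ is bounded. Write $\mu=\mathbb Ex$ and $\mathcal C=\operatorname{Cov}(x)$.

**Lemma 2.** There is $d=d(K,T,\delta)$, tending to zero with $\delta$, such that

$$
|m-\mu|^2\le Nd,\qquad \|C-\mathcal C\|_*\le3N\sqrt{(T+1)d}.
$$

*Proof.* The variable $\operatorname{erf}(g/\sqrt2)$ is uniform on $(-1,1)$. We can therefore realize Eq. (1) with the same $g$, replacing the outer $\tanh$ in $F$ by a sign.

Changing the field from $h$ to $h'$ changes this sign by at most $2|h-h'|$ in mean square. Softening the sign costs at most $\delta$, and so does adding $\delta g'$. Hence $d_t=N^{-1}\mathbb E|\sigma(t)-x(t)|^2$ satisfies

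$$
d_t\le6K\sqrt{d_{t-1}}+6\delta,\qquad d_{-1}=0.
$$

Let $d$ be the resulting bound on $\sum_td_t$. The first claim follows from Jensen's inequality. For the second, write $C-\mathcal C=\operatorname{Cov}(\sigma-x,\sigma)+\operatorname{Cov}(x,\sigma-x)$ and use $\|\operatorname{Cov}(X,Y)\|_*^2\le\mathbb E|X|^2\,\mathbb E|Y|^2$. ∎

Until Sec. V we work with Eq. (3) at fixed $\delta$. The letter $c$ denotes constants that depend only on $K,T,\delta$ and on any displayed arguments.

The *innovations* $e(s)$ are the residuals of linear regression on the past:

$$
x(s)-\mu(s)=P_s\,(x-\mu)(<s)+e(s),\qquad \operatorname{Cov}(e(s),x(<s))=0,\qquad \Sigma_s=\operatorname{Cov}(e(s)). \tag{4}
$$

The closure will propagate $\mu(s)$, $P_s$ and $\Sigma_s$, which together determine $\mathcal C$.

## III. Bounded-norm model

Let $\nabla$ denote the Jacobian with respect to $\xi$. Let $\mathbf J$ be the space-time matrix with blocks $J$ in positions $(t,t-1)$. Put $D=\operatorname{diag}(\partial_hF)$ and $Q=(\operatorname{diag}(\partial_gF),\ \delta I)$. Then

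$$
\nabla x=GQ,\qquad G=(I-D\mathbf J)^{-1}=\sum_{k=0}^T(D\mathbf J)^k,\qquad\|G\|\le c.
$$

By the chain rule, the diagonals of $D$ and $Q$ also have Jacobians of norm at most $c$. We write $\Omega$ for the Jacobian of the diagonal of $D$.

The mean response $R=\mathbb EG$ is block lower triangular with identity diagonal blocks, so $\|R^{-1}\|\le c$. Define

$$
z=R^{-1}(x-\mu),\qquad\Gamma=\operatorname{Cov}(z).
$$

For $X=u\cdot z$ we have

$$
\nabla X=Q^{\mathsf T}b,\qquad b=G^{\mathsf T}R^{-\mathsf T}u,\qquad\mathbb Eb=u. \tag{5}
$$

The Gaussian inequalities $|\mathbb E\nabla X|^2\le\operatorname{Var}X\le\mathbb E|\nabla X|^2$ give $\delta^2I\le\Gamma\le cI$.

By triangularity, $e(s)$ is also the residual of $z(s)$ after regression on $z(<s)$. Thus $\Sigma_s$ is a Schur complement of a principal submatrix of $\Gamma$. Since $\mathcal C=R\Gamma R^{\mathsf T}$, we can fix a constant $c_0$ with

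$$
c_0^{-1}I\le\mathcal C\le c_0I,\qquad\delta^2I\le\Gamma\le c_0I,\qquad\delta^2I\le\Sigma_s\le c_0I,\qquad\|P_s\|\le c_0. \tag{6}
$$

For a random vector $Y$ and a random matrix $A$, write

$$
\|Y\|_{(4)}=\Big(\mathbb E\sum_aY_a^4\Big)^{1/4},\qquad\|A\|_{(4)}=\big(\mathbb E\operatorname{tr}(AA^{\mathsf T})^2\big)^{1/4}.
$$

Then $\|\operatorname{diag}Y\|_{(4)}=\|Y\|_{(4)}$. Multiplying $A$ on either side by a random matrix of norm at most $c$ increases $\|A\|_{(4)}$ by at most a factor $c$.

The $L^4$ Gaussian Poincaré inequality states that $\mathbb E(f-\mathbb Ef)^4\le c\,\mathbb E|\nabla f|^4$. Together with $\sum_a(AA^{\mathsf T})_{aa}^2\le\operatorname{tr}(AA^{\mathsf T})^2$, it gives

$$
\|Y-\mathbb EY\|_{(4)}\le c\,\|\nabla Y\|_{(4)}. \tag{7}
$$

We also use the following identity [16, Sec. 2.9]. Let $\xi'$ be an independent copy of $\xi$. For centered $X$ and any $C^1$ function $\Psi$ with polynomially bounded gradient,

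$$
\mathbb E[X\Psi]=\mathbb E[\Theta\cdot\nabla\Psi],\qquad\Theta(\xi)=\int_0^1\mathbb E_{\xi'}(\nabla X)\big(\rho\xi+\sqrt{1-\rho^2}\,\xi'\big)\,d\rho. \tag{8}
$$

The next two lemmas are proved by induction backward and forward in time, respectively.

**Lemma 3.** For $X=u\cdot z$, we have $\|\Theta\|_{(4)}+\|\nabla\Theta\|_{(4)}\le c|u|_4$.

*Proof.* Differentiating $b=R^{-\mathsf T}u+\mathbf J^{\mathsf T}Db$ gives

$$
\nabla b=G^{\mathsf T}\mathbf J^{\mathsf T}\operatorname{diag}(b)\,\Omega.
$$

The rows of $G^{\mathsf T}\mathbf J^{\mathsf T}$ at time $s$ are supported on later times. By Eqs. (5) and (7),

$$
\|b(s)-u(s)\|_{(4)}\le c\sum_{t>s}\|b(t)\|_{(4)}.
$$

Induction downward from $s=T$ gives $\|b\|_{(4)}\le c|u|_4$, and hence $\|\nabla b\|_{(4)}\le c|u|_4$. The same bounds follow for $\nabla X=Q^{\mathsf T}b$ and its Jacobian. They pass to $\Theta$ by Jensen's inequality. ∎

**Lemma 4.** Let $\kappa=\Gamma u$ and $p=(\nabla x)\Theta-G\kappa$. Then

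$$
|\kappa|_4\le c|u|_4,\qquad\|w\cdot p\|_{L^2}\le c\,|w|\,|u|_4\quad\text{for every deterministic }w.
$$

*Proof.* By Eq. (8), $\mathbb E[(\nabla x)\Theta]=\operatorname{Cov}(x,X)=R\kappa$. Hence $\mathbb Ep=0$. Since $p=G(Q\Theta-\kappa)$,

$$
p=D\mathbf Jp+Q\Theta-\kappa,\qquad\nabla p=G\big[\operatorname{diag}(\mathbf Jp)\,\Omega+\nabla(Q\Theta)\big]. \tag{9}
$$

Lemma 3 bounds $\|Q\Theta\|_{(4)}$ and $\|\nabla(Q\Theta)\|_{(4)}$ by $c|u|_4$. The vector $Jp(s)$ is centered, so Eq. (7) gives $\|Jp(s)\|_{(4)}\le c\|\nabla p(s)\|_{(4)}$. As $G$ is lower triangular,

$$
\|\nabla p(t)\|_{(4)}\le c|u|_4+c\sum_{s<t}\|\nabla p(s)\|_{(4)}.
$$

Therefore $\|\nabla p\|_{(4)}\le c|u|_4$. The Poincaré inequality gives the bound on $w\cdot p$.

Equation (7) also bounds $\|p\|_{(4)}$ and $\|\mathbf Jp\|_{(4)}$ by $c|u|_4$. Solving the first equation in (9) for $\kappa$ gives the bound on $|\kappa|_4$. ∎

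We can now state what replaces the assumption of Gaussian fields.

**Theorem 1.** There is $\gamma=\gamma(K,T,\delta)>0$ with the following property. Let $X=v\cdot e(s)$, where $|v|\le1$ and $|v|_\infty\le\eta$. Then

$$
|\Sigma_sv|_\infty\le c\eta^\gamma. \tag{10}
$$

Moreover, let $Y_a=w_a\cdot x(\le s)+\text{const}$ be finitely many linear statistics, and let $\varphi$ be $C^1$ with polynomially bounded gradient. Then

$$
\Big|\mathbb E[X\varphi(Y)]-\sum_a\operatorname{Cov}(X,Y_a)\,\mathbb E\,\partial_a\varphi(Y)\Big|\le c\eta^\gamma\sum_a|w_a|\,\|\partial_a\varphi(Y)\|_{L^2}. \tag{11}
$$

The $Y_a$ need not be close to Gaussian. They may, for example, be single spins.

*Proof.* Let $\Gamma_<$ be the covariance of $z(<s)$, and let $\Gamma_{<,s}=\operatorname{Cov}(z(<s),z(s))$. Then $X=u\cdot z$, with

$$
u(s)=v,\qquad u(<s)=-\Gamma_<^{-1}\Gamma_{<,s}v,\qquad u(>s)=0.
$$

By Lemma 4, $\Gamma$ and its submatrices are bounded on $\ell_4$. Thus $I-\Gamma_</c_0$ has norm at most $c$ on $\ell_4$, and at most $1-\delta^2/c_0$ on $\ell_2$.

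By the Riesz–Thorin theorem, there is $q\in(2,4]$, depending only on $K,T,\delta$, for which this matrix has norm at most $1-\delta^2/(2c_0)$ on $\ell_q$. The same theorem bounds $\Gamma_{<,s}$ on $\ell_q$. Summing the Neumann series for $\Gamma_<^{-1}$ gives

$$
|u|_4\le|u|_q\le c|v|_q\le c\eta^\gamma,\qquad\gamma=1-2/q.
$$

The vector $\kappa=\operatorname{Cov}(z,X)$ vanishes before time $s$, and $\kappa(s)=\Sigma_sv$. Lemma 4 therefore gives Eq. (10).

Since $w_a$ is supported on times up to $s$, triangularity gives $w_a\cdot G\kappa=w_a(s)\cdot\Sigma_sv=\operatorname{Cov}(X,Y_a)$. Hence

$$
\Theta\cdot\nabla Y_a=\operatorname{Cov}(X,Y_a)+w_a\cdot p.
$$

Insert this in Eq. (8) with $\Psi=\varphi(Y)$. Lemma 4 and the Cauchy–Schwarz inequality give Eq. (11). ∎

## IV. Generalized mean field closure

Suppose that estimates $\hat\mu(r),\hat P_r,\hat\Sigma_r$ are available for $r\le s$. We always require

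$$
|\hat\mu|_\infty\le1,\qquad\|\hat P_r\|\le c_0,\qquad\delta^2I\le\hat\Sigma_r\le c_0I.
$$

We call the estimates *$\alpha$-accurate* if

$$
\sum_{r\le s}\Big(|\hat\mu(r)-\mu(r)|^2+\|\hat P_r-P_r\|_F^2+\|\hat\Sigma_r-\Sigma_r\|_F^2\Big)\le\alpha N.
$$

Put $y=x-\hat\mu$ and $\hat e(r)=y(r)-\hat P_ry(<r)$. For $\alpha$-accurate estimates, Eqs. (4) and (6) give

$$
\mathbb E|\hat e(r)-e(r)|^2\le c\alpha N. \tag{12}
$$

### A. Cluster averages

Fix $n,B\ge1$. Let $\mathcal M$ be a list of at most $n$ matrices of size $N\times N(s+1)$ and norm at most $B$. Let $S$ be a set of at most $n$ sites. We want to compute $\mathbb E\varphi(U)$, where

$$
U=\big((My(\le s))_i\big)_{M\in\mathcal M,\ i\in S}.
$$

We say that $\varphi$ has *order $k$* if it and its partial derivatives up to order $k$ are continuous and bounded by $B$.

**Removing one time slice.** Write $M=(M_<,M_s)$, where $M_s$ acts on time $s$. Split $M_s=H+L$, where $H$ contains the entries of modulus greater than a threshold $\eta$. Each row and column of $H$ has at most $B^2/\eta^2$ nonzero entries and $\ell_1$ norm at most $B^2/\eta$. In particular, $\|H\|\le B^2/\eta$. We have the exact identity

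$$
My(\le s)=Hy(s)+(M_<+L\hat P_s)\,y(<s)+L\hat e(s). \tag{13}
$$

The approximation is to replace the last term by a centered Gaussian vector $Z$, independent of $x$, with

$$
\operatorname{Cov}(Z_{M,i},Z_{M',k})=(L\hat\Sigma_sL'^{\mathsf T})_{ik}. \tag{14}
$$

Here $L'$ is the corresponding part of $M'$.

The finitely many spins in the first term of Eq. (13) are updated by Eq. (3), with field $\theta(s)+J\hat\mu(s-1)+Jy(s-1)$. Averaging over their noise and over $Z$ turns $\varphi(U)$ into a function $\varphi^-(U^-)$ of the past.

This is a problem of the same form at time $s-1$. Its list consists of the matrices $M_<+L\hat P_s$ and the matrix $(0,J)$. Its site set $S^-$ consists of $S$ and the supports of the rows of the matrices $H$ indexed by $S$. The function $\varphi^-$ has the same order as $\varphi$. The new bounds $n^-,B^-$ depend only on $n,B,\eta$ and on $K,T,\delta$.

At $s=0$ the result is a number. Repeating the step therefore defines the *cluster average* $\hat{\mathbb E}\varphi$.

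**Choosing the threshold.** Fix in advance a sequence $1=\eta_1>\dots>\eta_{\ell+1}>0$. Choose $l\le\ell$ to minimize the sum of squares of those entries of the matrices $M_s$ whose moduli lie in $(\eta_{l+1},\eta_l]$. This sum is at most $nB^2N/\ell$. Set $\eta=\eta_l$ and $\eta'=\eta_{l+1}$. The choice does not depend on $S$ or $\varphi$.

**Lemma 5.** Given $n,B,\varepsilon$, one can choose the sequence $(\eta_l)$ and $\alpha>0$ so that the following holds. For $\alpha$-accurate estimates and any list $\mathcal M$, there is a set $\mathcal B$ of at most $\varepsilon N$ sites such that

$$
\big|\mathbb E\,X_0\,[\varphi(U)-\varphi^-(U^-)]\big|\le\varepsilon
$$

whenever $S\cap\mathcal B=\emptyset$ and $\varphi$ has order 2. Here $X_0$ is either $1$ or $w\cdot(x-\mu)(<s)$ with $|w|\le1$.

*Proof.* Split $L=L^1+L^0$, where $L^0$ contains the entries of modulus at most $\eta'$. For a small $\zeta>0$, put $i$ in $\mathcal B$ if, for some $M$, one of the following exceeds $\zeta$:

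- the length of row $i$ of $L^1$;
- the length of row $i$ of $L(\hat\Sigma_s-\Sigma_s)$;
- the $L^2$ norm of $[L(\hat e(s)-e(s))]_i$.

By the choice of threshold, Eq. (12) and Markov's inequality,

$$
|\mathcal B|\le\frac{nB^2N}{\ell\zeta^2}+\frac{c(n,B)\,\alpha N}{\eta_{\ell+1}^2\zeta^2}. \tag{15}
$$

Let $Y$ collect the first two terms of Eq. (13), and let $V$ collect the variables $(L^0e(s))_i$, for $M\in\mathcal M$ and $i\in S$. Let $V'$ be an independent centered Gaussian vector with the covariance of $V$.

If $S$ avoids $\mathcal B$, each component of $U-Y-V$ has $L^2$ norm at most $c\zeta$. The covariances of $Z$ and $V'$ differ entrywise by at most $cB\zeta$. Also $\mathbb EX_0\varphi^-(U^-)=\mathbb EX_0\varphi(Y+Z)$.

We use the first derivative bound to replace $U$ by $Y+V$, and Gaussian interpolation to replace $Z$ by $V'$. The total error is at most $c(n,B)\zeta$. It remains to compare the endpoints of

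$$
f(\rho)=\mathbb E\,X_0\,\varphi\big(Y+\sqrt\rho\,V+\sqrt{1-\rho}\,V'\big).
$$

Integration by parts in $V'$ gives

$$
f'(\rho)=\frac1{2\sqrt\rho}\sum_a\mathbb E[V_aX_0\,\partial_a\varphi]-\frac12\sum_{a,b}\operatorname{Cov}(V_a,V_b)\,\mathbb E[X_0\,\partial_a\partial_b\varphi].
$$

Apply Eq. (11) to the first sum, conditionally on $V'$. All the linear statistics involved have coefficient vectors of length at most $cB$, independently of $\eta$. The terms containing $\operatorname{Cov}(V_a,V_b)$ cancel the second sum, and $\operatorname{Cov}(V_a,X_0)=0$.

Only the part $Hy(s)$ of $Y$ is correlated with $V$. Equation (10) and the $\ell_1$ bound on the rows of $H$ give $|\operatorname{Cov}(V_a,Y_b)|\le c(B)\eta'^\gamma/\eta$. Integrating over $\rho$, we obtain

$$
|f(1)-f(0)|\le c(n,B)\,\eta'^\gamma/\eta. \tag{16}
$$

Now choose $\zeta$ so that the first error is at most $\varepsilon/2$. Choose $\ell$ so that the first term in Eq. (15) is at most $\varepsilon N/2$. Choose the $\eta_l$ successively so that Eq. (16) is at most $\varepsilon/2$ for every $l$. Finally choose $\alpha$ so that the second term in Eq. (15) is at most $\varepsilon N/2$. ∎

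To obtain covariances we also record a linear response. For $\varphi$ of order 3, define

$$
\lambda(s)=\sum_{M\in\mathcal M,\ i\in S}\hat{\mathbb E}[\partial_{M,i}\varphi]\ \operatorname{row}_i(M_s). \tag{17}
$$

For $r<s$, define $\lambda(r)$ recursively as the corresponding vector for $\varphi^-$.

**Lemma 6.** Given $s,n,B,\varepsilon$, one can choose the threshold sequences and $\alpha,\tau_0>0$ so that the following holds. For $\alpha$-accurate estimates and any list $\mathcal M$, there is a set $\mathcal B$ of at most $\varepsilon N$ sites such that, for every $S$ disjoint from $\mathcal B$:

(i) If $\varphi$ has order 2, then $|\hat{\mathbb E}\varphi-\mathbb E\varphi(U)|\le\varepsilon$.

(ii) If $\varphi$ has order 3, $r\le s$, $|w|\le1$ and $|w|_\infty\le\tau_0$, then

$$
\big|\operatorname{Cov}(\varphi(U),w\cdot e(r))-\lambda(r)\cdot\Sigma_rw\big|\le\varepsilon.
$$

*Proof.* We use induction on $s$. For $s=-1$ there is nothing to prove.

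Apply Lemma 5 with a small accuracy $\varepsilon_1$. This fixes bounds on $n^-$ and $B^-$. It also fixes $\Delta=1+nB^2/\eta_{\ell+1}^2$, which bounds the number of sites $i$ for which $\{i\}^-$ contains a given site.

Apply the induction hypothesis to the reduced list with accuracy $\varepsilon_1/\Delta$, and call its exceptional set $\mathcal B^-$. Let $\mathcal B$ contain the exceptional set of Lemma 5 and every $i$ for which $\{i\}^-$ meets $\mathcal B^-$. Then $|\mathcal B|\le2\varepsilon_1N$, and (i) holds with error $2\varepsilon_1$.

For (ii) with $r<s$, apply Lemma 5 with $X_0$ proportional to $w\cdot e(r)$, and then use the induction hypothesis. The error is at most $c\varepsilon_1$.

For $r=s$, Eq. (11) gives

$$
\operatorname{Cov}(\varphi(U),w\cdot e(s))=\sum_{M,i}\mathbb E[\partial_{M,i}\varphi(U)]\ \operatorname{row}_i(M_s)\cdot\Sigma_sw+O\big(c(n,B)\tau_0^\gamma\big).
$$

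Part (i), applied to the derivatives of $\varphi$, replaces these expectations by cluster averages with a further error $c(n,B)\varepsilon_1$. Taking $\varepsilon_1$, and then $\tau_0$ and $\alpha$, small enough completes the induction. ∎

We need two further properties of the construction.

First, take $S=\{i\}$ and a function $\varphi_i$ of order 3 for each site. Let $\Lambda_r$ be the matrix whose rows are the resulting vectors $\lambda(r)$. Its norm is bounded independently of $N$. Indeed, the clusters grow along graphs of bounded in-degree and out-degree. By Eq. (17), $\Lambda_r$ is therefore a bounded sum of products $EM_r$, where $M_r$ has bounded norm, and $E$ has bounded entries and boundedly many nonzero entries in each row and column.

Second, all the matrices in Eqs. (13) and (14) can be computed once, in $O(N^3)$ operations. Each cluster average is then a Gaussian integral of bounded dimension, with a bounded Lipschitz integrand. Quadrature evaluates it to any fixed accuracy in $O(1)$ operations. We absorb these quadrature errors into $\varepsilon$.

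### B. Advancing one time step

Cluster averages give individual covariances to a small fixed accuracy. This alone would leave an error of order $N^2$ in the squared Frobenius norm. We remove this loss by subtracting the linear response and showing that the remainder is nearly sparse.

For a vector $a$, put

$$
|a|_{[\tau]}=\Big(\sum_k\min(a_k^2,\tau^2)\Big)^{1/2}.
$$

This quantity is subadditive and is at most $|a|$. For $\varepsilon<1$,

$$
\big(|a\cdot w|\le\varepsilon\ \text{ whenever }|w|\le1,\ |w|_\infty\le\tau\big)\quad\Longrightarrow\quad|a|_{[\tau]}^2\le\varepsilon. \tag{18}
$$

To see this, truncate the entries of $a$ to $[-\tau,\tau]$, call the result $\bar a$, and take $w=\bar a/\max(1,|\bar a|)$.

**Lemma 7.** Let $\|A\|\le B$ and $0<\zeta\le\tau\le1$. Suppose that $|A^0_{ik}-A_{ik}|\le\zeta$ for all $i,k$ outside an unknown set of at most $\zeta N$ sites. From $A^0$ one can compute, in $O(N^3)$ operations, a matrix $\tilde A$ such that for every set $\mathcal G$ of rows,

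$$
\sum_{i\in\mathcal G}|\operatorname{row}_i(\tilde A-A)|^2\le\sum_{i\in\mathcal G}|\operatorname{row}_iA|_{[3\tau]}^2+c(B,\tau)\,\zeta N.
$$

*Proof.* Form the bipartite graph on rows and columns whose edges are the pairs with $|A^0_{ik}|>2\tau$. An edge between unexceptional vertices has $|A_{ik}|>\tau$. These edges therefore form a graph of degree at most $k_0=\lceil B^2/\tau^2\rceil$.

While some vertex has degree greater than $k_0$, delete it together with $k_0+1$ of its neighbors. Each deleted star contains an exceptional vertex, so at most $2(k_0+2)\zeta N$ vertices are deleted. Let $\tilde A$ equal $A^0$, truncated to $[-B,B]$, on the surviving edges, and zero elsewhere.

Each deleted or exceptional row or column contributes at most $2(k_0+1)B^2$ to the squared error. The other surviving edges contribute at most $k_0N\zeta^2$ in total. Every remaining entry has $\tilde A_{ik}=0$ and $|A_{ik}|\le3\tau$. ∎

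**Lemma 8.** For each $t\le T$ and $\varepsilon>0$ there is $\alpha>0$ such that $\alpha$-accurate estimates up to time $t-1$ can be extended, in $O(N^3)$ operations, to $\varepsilon$-accurate estimates up to time $t$.

*Proof.* For $t=0$ the past is empty, and the cluster averages below are ordinary integrals. In general we proceed in three steps.

*Step 1: means.* Put

$$
\varphi_i(U)=\mathbb E_gF\big(\theta_i(t)+(J\hat\mu(t-1))_i+U,\ g\big),\qquad U=(Jy(t-1))_i.
$$

This is the conditional mean of $x_i(t)$ given the past. Apply Lemma 6 with accuracy $\varepsilon_1<1$. Call its exceptional set $\mathcal B_1$, and keep the resulting $\tau_0$ and $\Lambda_r$. The estimate

$$
\hat\mu_i(t)=\hat{\mathbb E}\varphi_i \tag{19}
$$

satisfies $|\hat\mu(t)-\mu(t)|^2\le5\varepsilon_1N$.

*Step 2: delayed covariances.* For $r<t$, let $A_r=\operatorname{Cov}(x(t),e(r))$, so that $\|A_r\|\le c_0$. By Lemma 6(ii) and Eq. (18),

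$$
|\operatorname{row}_i(A_r-\Lambda_r\Sigma_r)|_{[\tau_0]}^2\le\varepsilon_1\qquad(i\notin\mathcal B_1). \tag{20}
$$

Consider the matrix

$$
A_r'=\operatorname{Cov}(x(t),\hat e(r))-\Lambda_r\hat\Sigma_r.
$$

Its norm is bounded independently of $N$. It differs from $A_r-\Lambda_r\Sigma_r$ by at most $c(1+\|\Lambda_r\|^2)\alpha N$ in squared Frobenius norm.

Its entries can be estimated by a second, more accurate application of Lemma 6, with $S=\{i,k\}$. The variable $\hat e_k(r)$ is a linear statistic of the allowed form. To obtain a bounded test function, replace it by $\omega\sin(\hat e_k(r)/\omega)$, which changes it by at most $\hat e_k(r)^2/\omega$.

Outside a set of $c\alpha N$ sites, the mean of $\hat e_k(r)$ is at most 1 in modulus. Its fourth moment is then at most $c$, by the Poincaré inequality. Taking $\omega$ large, we obtain the entries of $A_r'$ to any prescribed accuracy $\zeta$, outside a set of $\zeta N$ sites.

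Apply Lemma 7 with $\tau=\tau_0/3$ to obtain $\tilde A_r'$, and set

$$
\hat A_r=\Lambda_r\hat\Sigma_r+\tilde A_r'. \tag{21}
$$

Shrink every row of length greater than $c_0$ to that length. This cannot increase its error. Rows in $\mathcal B_1$ now contribute at most $4c_0^2\varepsilon_1N$ to the squared error, and Eq. (20) controls the others. Choosing $\zeta$ and then $\alpha$ small enough gives $\|\hat A_r-A_r\|_F^2\le c\varepsilon_1N$.

Innovations at different times are uncorrelated, so

$$
P_t=\sum_{r<t}A_r\Sigma_r^{-1}\,(-P_r,\ I,\ 0). \tag{22}
$$

Define $\hat P_t$ by inserting the estimates in Eq. (22) and truncating the singular values at $c_0$. The truncation is a Frobenius projection onto a convex set that contains $P_t$. Hence $\|\hat P_t-P_t\|_F^2\le c(\varepsilon_1+\alpha)N$.

*Step 3: equal-time covariances.* By Eqs. (10) and (18), every row of $\Sigma_t$ satisfies $|\operatorname{row}_i\Sigma_t|_{[3\tau]}^2\le c\tau^\gamma$ for small $\tau$. The matrix $\operatorname{Cov}(\hat e(t))$ has norm at most $c$. It differs from $\Sigma_t$ by at most $c\|\hat P_t-P_t\|_F$ in Frobenius norm.

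The variable $\hat e_i(t)$ is a function of the new noise at site $i$ and of the two past statistics $(Jy(t-1))_i$ and $(\hat P_ty(<t))_i$. Its mean is at most 3 in modulus outside a set of $c\alpha N$ sites. As in Step 2, truncation and Lemma 6 give the entries of $\operatorname{Cov}(\hat e(t))$ to accuracy $\zeta$, outside a set of $\zeta N$ sites.

Apply Lemma 7, symmetrize, and truncate the eigenvalues to $[\delta^2,c_0]$. The result $\hat\Sigma_t$ satisfies

$$
\|\hat\Sigma_t-\Sigma_t\|_F^2\le\big[c(\tau^\gamma+\varepsilon_1+\alpha)+c(\tau)\zeta\big]N.
$$

To finish, choose $\varepsilon_1$ and this last $\tau$ according to $\varepsilon$. Then choose the values of $\zeta$, and finally $\alpha$. The step uses $O(N^2)$ cluster averages and a bounded number of matrix operations. ∎

## V. Results

### A. Forward problem

We return to the Ising dynamics of Eq. (1). We count real arithmetic operations and evaluations of elementary functions, and count a spectral decomposition as $O(N^3)$ operations.

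**Theorem 2.** For every $K$, $T$ and $\varepsilon>0$, the parameters of the closure can be chosen so that the following holds. For every $N$, every $J$ with $\|J\|\le K$, and all external fields, it returns $\hat m$ and $\hat C$ with

$$
\frac1N\sum_{t}\sum_i\big[\hat m_i(t)-m_i(t)\big]^2\le\varepsilon,\qquad\frac1N\sum_{t,s}\sum_{i,j}\big[\hat C_{ij}(t,s)-C_{ij}(t,s)\big]^2\le\varepsilon. \tag{23}
$$

It is deterministic and uses at most $\Xi(K,T,\varepsilon)\,N^3$ operations, where $\Xi$ does not depend on $N$, $J$ or $\theta$.

*Proof.* First fix a small $\delta$. For a target accuracy $\alpha_T$, Lemma 8 determines sufficient accuracies $\alpha_{T-1},\dots,\alpha_0$. Running the recursion from $t=0$ produces $\alpha_T$-accurate estimates up to time $T$.

Set $\hat m=\hat\mu$. By Lemma 2, $|\hat m-m|^2\le2(d+\alpha_T)N$.

Let $P$ be the strictly lower triangular block matrix with block rows $P_t$, and let $\Sigma$ be block diagonal with blocks $\Sigma_t$. Then

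$$
\mathcal C=(I-P)^{-1}\Sigma\,(I-P)^{-\mathsf T}.
$$

Define $\hat{\mathcal C}$ by the same formula with the estimates. The inverses are finite geometric sums of matrices of bounded norm. Hence $\|\hat{\mathcal C}-\mathcal C\|_F^2\le c\alpha_TN$, and Lemma 2 gives

$$
\|\hat{\mathcal C}-C\|_*\le\big[c\sqrt{\alpha_T}+3\sqrt{(T+1)d}\,\big]N.
$$

Obtain $\hat C$ by truncating the eigenvalues of $\hat{\mathcal C}$ to $[0,c_*]$. By Lemma 1, this is the Frobenius projection onto a convex set that contains $C$. The projection inequality gives

$$
\|\hat C-C\|_F^2\le\operatorname{tr}\big[(\hat{\mathcal C}-C)(\hat C-C)\big]\le c_*\|\hat{\mathcal C}-C\|_*.
$$

The constant $c_*$ does not depend on $\delta$. Choosing first $\delta$ and then $\alpha_T$ small enough proves Eq. (23). ∎

The two error measures used in [1] are thus at most $\varepsilon$ for the magnetizations and $\varepsilon/(N-1)$ for the covariances. If $\varepsilon$ decreases slowly enough with $N$, both expressions in Eq. (23) tend to zero at a cost of $N^{3+o(1)}$.

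At every fixed temperature, SK couplings of variance $1/N$ and mean $J_0/N$ satisfy Eq. (2) for some fixed $K$ with probability tending to one. This holds for every degree of symmetry. The theorem also covers Hopfield couplings at finite load, orthogonal couplings, and bounded couplings on bounded-degree graphs with or without short loops. It covers any fixed finite sum of these as well.

### B. Comparison with the Gaussian closure

Suppose that we set $H=0$ at every step and omit the softening. Then Eq. (19) becomes

$$
\hat m_i(t)=\int Dz\,\tanh\Big[\theta_i(t)+(J\hat m(t-1))_i+z\sqrt{(J\hat C(t-1,t-1)J^{\mathsf T})_{ii}}\Big],
$$

where $Dz$ is the standard Gaussian measure. This is the magnetization equation of [1]. The first term of Eq. (21) then gives their linear relation between delayed and equal-time covariances. The second term takes the place of their separate calculation of the diagonal.

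Better covariances alone cannot make that closure converge. For even $N$, let $J$ be $K$ times the adjacency matrix of a perfect matching. Take $\theta_i(0)=0$ and $\theta_i(1)=K$. The true magnetization is $m_i(1)=\frac12\tanh2K$. The Gaussian formula, even with the exact covariance, gives $\int Dz\tanh(K+Kz)$. As $K\to\infty$ these tend to $1/2$ and $\operatorname{erf}(1/\sqrt2)\approx0.68$, respectively. The discrepancy is the same at every site and for every even $N$.

Equation (13) also suggests how memory enters for dense symmetric couplings. The entries of $J$ are small, so no spin is retained at the first step. The matrix $J\hat P_{t-1}$, however, can have diagonal entries of order one in its block at time $t-2$. Spin $i$ at that time then joins its own cluster, as in the retarded self-interaction of [4–6]. This interpretation is not used in the proofs.

## VI. Conclusion

We have extended Gaussian covariance propagation to a closure that converges on every network of bounded norm. Its error bounds are independent of the system size. They require no randomness, symmetry, delocalization or tree structure in the couplings, and no high temperature condition. The underlying fact is Theorem 1: sums of innovations with small weights behave as Gaussian variables even when the effective fields do not.

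The result has limitations. The nested choices of thresholds make $\Xi$ at least tower-like in $1/\varepsilon$. Monte Carlo sampling, which is randomized, is therefore much cheaper at fixed accuracy, and we report no numerical tests. The time horizon is fixed, and the errors are averaged over sites. We have also not treated the inverse problem considered in [1]. Finding a rule that selects small clusters in practice, and controlling the error at long times, remain open.
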